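# Topological ground-state transitions without integrability: electron weight at the gap edge and order at 2k

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider electron chains with nearest-neighbor hopping, antiferromagnetic exchange, pair hopping, and an arbitrary finite-range interaction between occupation numbers. No Bethe ansatz is used. At every density and magnetization, a twist that generalizes the topological momenton of Carmelo and Peres produces states of momentum $\pm k_F$ within $O(1/L)$ of the lowest energy with one electron more or less. We prove that, when there is a one-electron gap, no local operator has finite weight at this edge unless the ground state is ordered. Nonzero edge weight at momentum $k$ implies long-range parity string order. For $k\neq0,\pi$ it also implies a Bragg peak at wave vector $2k$. Hence in a Mott insulator or spin-gapped liquid with decaying correlations, the quasiparticle weight at $\pm k_F$ vanishes for every local dressing of the electron. With particle-hole symmetry it vanishes at all momenta.

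## I. INTRODUCTION

In a Fermi liquid, and also in a band insulator, an electron added at the lowest possible energy has a finite overlap with an exact eigenstate. In one dimension interactions are expected to remove this overlap, because the electron breaks up into collective modes [1–3].

For the Hubbard chain the question can be examined by Bethe ansatz [4]. Carmelo and Peres [5] considered the nine symmetry sectors into which the chemical potential and magnetic field divide its parameter space. In each sector they wrote the operator connecting ground states that differ by one electron as a product of a $c$ pseudohole, an $s$ pseudohole, and a *topological momenton*. The momenton shifts a whole pseudo-Fermi sea by $\pi/L$. They found that the transition carries momentum $\pm k_F$, and that the electron equals this operator only up to a factor that vanishes at threshold. Their construction depends on integrability, and the vanishing of the factor is taken from an asymptotic form of the self-energy.

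Conformal methods [6], bosonization [1,2], and mobile-impurity models [3] predict a power law in place of a pole at the edge of a gap. They assume a particular low-energy field theory. Sheng, Chen, and Weng [7] identified the sign, or phase string, that a hole accumulates in the $t$–$J$ model, and argued that it destroys the quasiparticle. That argument requires the sign to average to zero on long paths.

The rigorous results known to us concern other questions. Theorems of Lieb–Schultz–Mattis type [8–10] constrain neutral excitations. Orso [11] treats the orthogonality catastrophe for a single impurity in an integrable gas. Grover [12] proves the existence of the Mott gap at strong coupling, but not the nature of its edge.

In this paper we prove the topological character of the ground-state transition for gapped chains with no integrability and no assumed field theory. We obtain a necessary condition for a pole:

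> A quasiparticle at the edge of a one-electron gap, with momentum $k\ne0,\pi$, requires long-range order at wave vector $2k$.

The condition holds at any filling and magnetization, with charge fluctuations allowed, and for every local operator with the quantum numbers of an electron.

The proof compares the electrons with hard-core bosons, using the sign structure of Lieb and Mattis [13]. On a ring the two spectral edges agree up to $O(1/L)$. A pole therefore gives a case of equality in the diamagnetic inequality. This forces the Jordan–Wigner string, which plays the role of the phase string of Ref. [7], to be a measurable function of the ground-state configuration.

The passage from such a function to broken translation symmetry follows Aizenman, Goldstein, and Lebowitz [14], who started from bounded charge fluctuations. Positivity has also been used to exclude one-particle states in the Nelson model [15]. Our contribution is to derive the function from the spectral weight.

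In Sec. II we introduce the model and the momenton for all nine sectors. In Sec. III we state and prove the theorem. Section IV contains the concluding remarks. Three auxiliary facts are proved in Appendices A and B.

## II. GROUND STATES AND THE TOPOLOGICAL MOMENTON

On a ring of $L$ sites we consider

$$H=\sum_x (V_x-T_x),\tag{1}$$

$$T_x=t_\uparrow O_{x\uparrow}+t_\downarrow O_{x\downarrow}+\tfrac J2\,O_{x\uparrow}O^\dagger_{x\downarrow}+W\,O_{x\uparrow}O_{x\downarrow}+{\rm h.c.},\qquad O_{x\sigma}=c^\dagger_{x\sigma}c_{x+1\sigma}.\tag{2}$$

Here $t=\min(t_\uparrow,t_\downarrow)>0$ and $J,W\ge0$. The $J$ term is the antiferromagnetic exchange $\frac J2(S^+_xS^-_{x+1}+{\rm h.c.})$. The term $V_x$ is the translate of an arbitrary real function of finitely many occupation numbers. It may contain the Hubbard interaction, extended interactions, Ising exchange, a chemical potential, and a field.

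We take a sequence of rings with $N_\uparrow$ and $N_\downarrow$ odd and $N_\sigma/L\to n_\sigma\in(0,1)$. We treat up-spin electrons and set $k_F=\pi n_\uparrow$. The down-spin case is the same. Constants $C$ do not depend on $L$.

Sites are labeled by consecutive integers with $0$ in the middle. The bond from the last site to the first is the *seam*. Basis vectors are built by ordering the up-spin creation operators by site, followed by the down-spin ones. The nonzero elements of $O_{x\sigma}$ then equal $+1$, except at the seam, where they equal $(-1)^{N_\sigma-1}$.

Replacing the seam signs by $+1$ defines a hard-core boson Hamiltonian $H^b$. Its off-diagonal elements are nonpositive. A *hop* moves one electron across one bond, and its matrix element is at most $-t$. Hops connect all configurations with given particle numbers. By the Perron–Frobenius theorem, $H^b$ has in each sector a unique ground state, which is positive and translation invariant.

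In the initial sector $H=H^b$. We denote the normalized ground state by $\Psi$ and its energy by $E_0$. The probability of a configuration $\xi$ is

$$\mu_L(\xi)=\Psi(\xi)^2.\tag{3}$$

After passing to a subsequence, $\mu_L$ converges weakly to a measure $\mu$ on infinite configurations. It is invariant under the shift $(\tau\xi)_x=\xi_{x+1}$. A *local function* depends on finitely many occupation numbers.

We call $\mu$ *uniform* if, for every finite product $P$ of occupation numbers,

$$\int P\,(P\circ\tau^x)\,d\mu\;\to\;\Big(\int P\,d\mu\Big)^2\qquad (x\to\infty).\tag{4}$$

The final sector has numbers $(N_\uparrow+\nu,N_\downarrow)$, with $\nu=\pm1$. Let $E_\nu$ and $E^b_\nu$ be the lowest energies of $H$ and $H^b$ in it.

We have $|E_\nu-E_0|\le C$. To see this, take a lowest state $\chi$ of either sector and use $c_{x\uparrow}\chi$ or $c^\dagger_{x\uparrow}\chi$ as trial states for the other. Summed over $x$, their squared norms are at least a positive multiple of $L$, and their excess energies are at most $CL$.

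In the final sector the up-spin number is even, so $H$ and $H^b$ differ by a sign at the seam. Let $\Psi^b_\nu$ be the bosonic ground state there, and define

$$\Xi^\pm=\exp\Big(\pm\frac{i\pi}{L}\sum_x x\,n_{x\uparrow}\Big)\Psi^b_\nu.\tag{5}$$

The exponential shifts all up-spin momenta by $\pi/L$. It plays the role of the topological momenton.

It spreads the seam sign evenly over the bonds, so each term that moves an up-spin electron has its bosonic expectation value multiplied by $\cos(\pi/L)$. Taking absolute values of amplitudes gives $E^b_\nu\le E_\nu$. Therefore

$$E^b_\nu\le E_\nu\le\langle\Xi^\pm|H|\Xi^\pm\rangle\le E^b_\nu+C/L.\tag{6}$$

Let $\mathcal T$ be the fermionic translation, $\mathcal Tc_{x\sigma}\mathcal T^{-1}=c_{x+1\sigma}$. Then $\mathcal T\Psi=\Psi$. In the final sector,

$$(\mathcal T\chi)(\zeta)=(-1)^{n_{{\rm first},\uparrow}(\zeta)}\chi(\tau\zeta),\tag{7}$$

where "first" is the site just after the seam. Hence $\mathcal T\Xi^\pm=e^{\mp i\pi(N_\uparrow+\nu)/L}\,\Xi^\pm$.

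Thus in all nine sectors the edge is reached at $\pm k_F$ up to $O(1/L)$. This is an elementary variant of the twist argument of Refs. [8,9].

We close this section with an inequality. In any sector let $q(f)=\langle f|H^b-E^b|f\rangle\ge0$, where $E^b$ is the lowest bosonic energy of that sector. Split a real vector into positive and negative parts, $f=f_+-f_-$. Since $q(f)=q(f_+)+q(f_-)-2\langle f_+|H^b|f_-\rangle$,

$$2t\sum_{\zeta\sim\zeta'}f_+(\zeta)f_-(\zeta')\le q(f).\tag{8}$$

The sum runs over ordered pairs of configurations related by a hop.

## III. EDGE WEIGHT AND TRANSLATION SYMMETRY

The one-electron gap is

$$\Delta=\liminf_{L\to\infty}\,(E_{+}+E_{-}-2E_0).\tag{9}$$

Neutral excitations may be gapless.

A *local operator of charge* $\nu$ is an $L$-independent polynomial $A$ in finitely many fermion operators that changes $N_\uparrow$ by $\nu$ and conserves $N_\downarrow$. For $k\in2\pi\mathbb Z/L$ put $A_k=L^{-1/2}\sum_xe^{-ikx}A_x$, where $A_x$ is the translate of $A$. Then $\mathcal TA_k\Psi=e^{ik}A_k\Psi$.

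Let $\Pi_\varepsilon$ project onto the energies in $[E_\nu,E_\nu+\varepsilon]$. The *edge weight* is

$$Z_A(k)=\lim_{\varepsilon\downarrow0}\ \limsup_{L\to\infty}\ \max_{|k'-k|\le\varepsilon}\|\Pi_\varepsilon A_{k'}\Psi\|^2.\tag{10}$$

For $A=c_{0\uparrow}$ or $c^\dagger_{0\uparrow}$, it bounds the weight of a delta peak at the edge of the spectral function. It also bounds the limiting squared overlap of $A_{k_L}\Psi$ with any ground state of the final sector, for $k_L\to k$.

**Theorem.** *Let $\Delta>0$, and suppose that $Z_A(k)>0$ for some local operator $A$ of charge $\nu$. Then there is a measurable function $\Theta$, with $|\Theta|\in\{0,1\}$ and $\kappa=\int|\Theta|^2d\mu>0$, such that $\mu$-almost everywhere*

$$\Theta(\tau\xi)=e^{ik}(-1)^{n_{0\uparrow}(\xi)}\,\Theta(\xi).\tag{11}$$

*Moreover:*

*(a) There is parity string order. For some local function $h$ and all $r\ge1$,*

$$\Big|\int\bar h\;(-1)^{n_{0\uparrow}+\dots+n_{r-1,\uparrow}}\;(h\circ\tau^r)\,d\mu\Big|\ge\kappa/2.\tag{12}$$

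*(b) If $k\ne0,\pi$, there is a Bragg peak at $2k$. For some finite product $P$ of occupation numbers,*

$$\inf_{\ell\ge1}\int\Big|\frac1\ell\sum_{x=1}^{\ell}e^{-2ikx}\,P\circ\tau^x\Big|^2d\mu>0.\tag{13}$$

**Corollary.** *Let $\Delta>0$ and let $\mu$ be uniform. Then $Z_A(k)=0$ for every $A$ and every $k\neq0,\pi$, in particular at $\pm k_F$. If in addition $N_\uparrow=N_\downarrow=L/2$ and $\sum_xV_x$ is invariant under $n_{x\sigma}\to1-n_{x\sigma}$, then $Z_A(k)=0$ for all $k$.*

We first introduce some notation.

A *move* $M$ is specified by a finite interval and two patterns $a,a'$ on it. The pattern $a'$ has $\nu$ more up-spin electrons than $a$, and the same number of down-spin electrons. If $\xi$ agrees with $a$ on the interval, we say that $M$ applies to $\xi$, and $M\xi$ is obtained by replacing $a$ with $a'$. We also regard $M$ as a bosonic operator with entries $0$ and $1$.

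Let $\varsigma_x(\xi)=(-1)^{\sum_{y<x}n_{y\uparrow}}$ be the string from the seam to site $x$. On the initial sector, and away from the seam, a local operator $B$ of charge $\nu$ is a finite sum

$$B_x=\sum_M\beta_M\,M_x\,\varsigma_x.\tag{14}$$

For every $x$, including near the seam, the entries of $B_x$ are bounded in modulus by those of $\sum_M|\beta_M|M_x$.

A sequence of functions $f_L$ *converges locally* if for every $\delta>0$ there is a local function $h$ with $\limsup_L\int|f_L-h|\,d\mu_L\le\delta$. These approximants converge in $L^1(\mu)$ to a limit $f$. Then $\int f_L\,d\mu_L\to\int f\,d\mu$, and any finite family of such sequences converges jointly in distribution.

The following three facts hold along a subsequence.

(i) There are $k_L\to k$ and $\varepsilon_L\to0$ such that $\varphi=\Pi_{\varepsilon_L}A_{k_L}\Psi$ satisfies $\|\varphi\|^2\to z>0$. For every $\delta>0$ there is a local operator $B$ of charge $\nu$ with $\limsup_L\|\varphi-B_{k_L}\Psi\|\le\delta$. See Appendix A.

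(ii) For any two moves, with $|x|$ the distance on the ring,

$$0\le\langle\Psi|M^\dagger M'_x|\Psi\rangle\le C(1+|x|)^{-2}.\tag{15}$$

This is the only use of the gap. See Appendix A.

(iii) Let $G$ replace a given pattern on a finite interval by another with the same particle numbers. The ratio $\Psi(G\xi)/\Psi(\xi)$, set to zero where $G$ does not apply, converges locally. See Appendix B.

The vectors $u_M=L^{-1/2}\sum_xM_x\Psi$ are nonnegative and invariant under bosonic translations. By (ii) their norms are bounded. Since $(H^b-E_0)u_M$ is a finite combination of such vectors,

$$\|u_M\|\le C,\qquad q(u_M)\le C.\tag{16}$$

The proof now proceeds in four steps.

*Step 1: the amplitudes have limits.* For a momentum eigenvector $\chi$ of the final sector define

$$s_M[\chi](\xi)=\sqrt L\;\varsigma_0(\xi)\,\frac{\chi(M\xi)}{\Psi(\xi)},\tag{17}$$

with value zero where $M$ does not apply. By Eq. (7), the vector $|\chi|$ of absolute values is translation invariant. Therefore

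$$\int|s_M[\chi]|\,d\mu_L=\sqrt L\,\big\langle M\Psi\,\big|\,|\chi|\big\rangle=\big\langle u_M\,\big|\,|\chi|\big\rangle\le C\|\chi\|.\tag{18}$$

Take $\chi=B_{k_L}\Psi$. Then $s_M[\chi]$ is a sum over $x$ of the terms

$$e^{-ik_Lx}\,\varsigma_0(\xi)\,(B_x\Psi)(M\xi)/\Psi(\xi).$$

By Eqs. (14) and (15), the $L^1(\mu_L)$ norm of such a term is at most $C(1+|x|)^{-2}$.

For fixed $x$, the strings $\varsigma_0$ and $\varsigma_x$ cancel up to a local sign. The term is then a finite combination of ratios of type (iii), with local coefficients. Hence $s_M[B_{k_L}\Psi]$ converges locally.

By (i) and Eq. (18), $s_M[\varphi]$ also converges locally. We write $s_M\in L^1(\mu)$ for its limit.

Writing $A=\sum_M\alpha_MM\varsigma_0$, we have

$$\|\varphi\|^2=\langle\varphi|A_{k_L}\Psi\rangle=\sqrt L\,\langle\varphi|A\Psi\rangle=\sum_M\alpha_M\int\overline{s_M[\varphi]}\,d\mu_L.\tag{19}$$

The left side tends to $z>0$. So at least one $s_M$ is not zero.

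*Step 2: neighboring amplitudes have the same phase.* Put

$$D=\langle\varphi|H|\varphi\rangle-\big\langle|\varphi|\,\big|H^b\big|\,|\varphi|\big\rangle.$$

This is a sum of nonnegative contributions, one for each off-diagonal matrix element. From Eq. (6),

$$D+q(|\varphi|)\le(\varepsilon_L+C/L)\|\varphi\|^2\to0.\tag{20}$$

Since $\varphi$ has definite momentum, every bond contributes exactly $D/L$.

Call $M$ and $M'$ *neighbors* if they have the same interval and the same initial pattern, and their final patterns differ by one hop. The pairs $(M\xi,M'\xi)$ are then distinct hops across one fixed bond away from the seam. Keeping only their contributions gives

$$2t\int\Big(|s_M[\varphi]|\,|s_{M'}[\varphi]|-{\rm Re}\,\overline{s_M[\varphi]}\,s_{M'}[\varphi]\Big)d\mu_L\le D.\tag{21}$$

The integrand is a nonnegative continuous function of the two amplitudes. By convergence in distribution and Fatou's lemma,

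$$\bar s_M\,s_{M'}\ge0\qquad\mu\text{-almost everywhere}.\tag{22}$$

*Step 3: neighboring amplitudes vanish together.* Fix $\delta,\lambda>0$ and set $f=u_{M'}-\lambda|\varphi|$. By Eqs. (16) and (20), $\limsup_Lq(f)\le C$ with $C$ independent of $\lambda$.

Where $M$ applies, let $y(\xi)=\sqrt L\,u_{M'}(M\xi)/\Psi(\xi)$. Its integral is $\langle u_M|u_{M'}\rangle\le C$. Consider the set

$$S=\Big\{\xi:\ |s_M[\varphi]|>\delta,\quad|s_{M'}[\varphi]|<\frac1{2\lambda},\quad y\le\frac{\lambda\delta}2\Big\}.$$

Since $u_{M'}(M'\xi)\ge\Psi(\xi)/\sqrt L$, every $\xi\in S$ satisfies

$$f(M'\xi)\ge\frac{\Psi(\xi)}{2\sqrt L},\qquad f(M\xi)\le-\frac{\lambda\delta\,\Psi(\xi)}{2\sqrt L}.$$

The vector $f$ is translation invariant, so all $L$ bonds contribute equally to Eq. (8). This gives $\frac12t\lambda\delta\,\mu_L(S)\le q(f)$.

By Markov's inequality, the set $y>\lambda\delta/2$ has measure at most $2C/(\lambda\delta)$. The other two conditions on $S$ are open, so we may pass to the limit:

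$$\mu\Big(|s_M|>\delta,\ |s_{M'}|<\frac1{2\lambda}\Big)\le\frac{C}{\lambda\delta}.\tag{23}$$

Let $\lambda\to\infty$ and then $\delta\to0$. It follows that $s_M\neq0$ implies $s_{M'}\ne0$ almost everywhere. The converse follows by exchanging $M$ and $M'$.

*Step 4: the function $\Theta$.* Take any two moves that apply to $\xi$, and extend both to a common interval using the pattern of $\xi$. This does not change their amplitudes at $\xi$.

The two final patterns have the same particle numbers, so they are joined by hops inside the interval. The two moves are therefore joined by a chain of neighbors.

There are countably many moves. By Steps 2 and 3, for almost every $\xi$ one of two things happens. Either all applicable amplitudes vanish, or all are nonzero and share one phase.

Define $\Theta(\xi)$ as this phase in the second case, and as zero otherwise. By Step 1, $\kappa>0$.

It remains to find how $\Theta$ transforms. Equation (7) and the definition of the string give

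$$\varphi(\tau\zeta)=e^{ik_L}(-1)^{n_{{\rm first},\uparrow}(\zeta)}\varphi(\zeta),\qquad\varsigma_0(\tau\xi)=(-1)^{n_{{\rm first},\uparrow}(\xi)+n_{0\uparrow}(\xi)}\varsigma_0(\xi).$$

For large $L$ a fixed move does not touch the first site, so the seam signs cancel in Eq. (17). If $M_{-1}$ is $M$ shifted one site to the left, then

$$s_{M_{-1}}[\varphi](\tau\xi)=e^{ik_L}(-1)^{n_{0\uparrow}(\xi)}\,s_M[\varphi](\xi).\tag{24}$$

Taking the limit and then the phase proves Eq. (11).

*Proof of (a) and (b).* Iterating Eq. (11) gives

$$\bar\Theta\,(-1)^{n_{0\uparrow}+\dots+n_{r-1,\uparrow}}\,(\Theta\circ\tau^r)=e^{ikr}|\Theta|^2.$$

Choose a local $h$ with $\|h-\Theta\|_{L^2(\mu)}\le\sqrt\kappa/5$. Replacing $\Theta$ by $h$ changes the integral by less than $\kappa/2$, for every $r$. This proves (a).

Now let $F\neq0$ be a bounded function of mean zero with $F\circ\tau=e^{iQ}F$. Products of occupation numbers span a dense subspace of $L^2(\mu)$, so $\int P\bar Fd\mu\ne0$ for one of them. Let $\tilde P=P-\int Pd\mu$. Translation invariance and the Cauchy–Schwarz inequality give, for every $\ell$,

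$$\int\Big|\frac1\ell\sum_{x=1}^\ell e^{-iQx}\,\tilde P\circ\tau^x\Big|^2d\mu\ \ge\ \frac{|\int P\bar F\,d\mu|^2}{\int|F|^2d\mu}.\tag{25}$$

The same holds with $P$ in place of $\tilde P$.

Squaring Eq. (11) shows that $F=\Theta^2$ is such a function with $Q=2k$. Its mean vanishes when $e^{2ik}\ne1$. This proves (b). ∎

*Proof of the Corollary.* If $\mu$ is uniform, the left side of Eq. (25) tends to zero. Hence no function $F$ of that kind exists, which proves the first claim.

For the second claim, let $R$ be the map $n_{x\sigma}\to1-n_{x\sigma}$. It preserves $H^b$ and the initial sector, and therefore $\Psi$ and $\mu$.

Suppose that $\Theta$ exists. Since $|\Theta|$ is translation invariant, the case $Q=0$ shows that $|\Theta|=1$ almost everywhere. The function $\Theta\circ R$ obeys Eq. (11) with the opposite sign. Thus $\bar\Theta\cdot(\Theta\circ R)$ is a nonzero eigenfunction with $Q=\pi$, which is impossible. ∎

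The consequences for the sectors of Ref. [5] are listed in Table I.

As an example, take $t_\sigma=t$, $J=W=0$, $n_x=n_{x\uparrow}+n_{x\downarrow}$, and

$$V_x=\tfrac U2(n_x-1)^2+v\,(n_x-1)(n_{x+1}-1).\tag{26}$$

Assume $U/2>2|v|+2(1+\sqrt2)t$. Grover [12] proved that adding or removing an electron at half filling then costs at least $[(U/2-2|v|-2t)^2-8t^2]^{1/2}$.

So $\Delta>0$ on the rings with $L\equiv2\pmod4$ and $N_\sigma=L/2$. For each of these chains, either some occupation-number correlation fails to decay, or no local operator has edge weight at any momentum.

## IV. CONCLUDING REMARKS

We have shown that the topological nature of the ground-state transition found in Ref. [5] does not depend on the Bethe ansatz. The nonlocal twist (5) reaches the edge at $\pm k_F$ in every sector. In a gapped chain, a local operator can have finite weight there only if the ground state is ordered at $2k_F$.

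The wave vector matters. In a quarter-filled insulator, for instance, charge order at $4k_F=\pi$ alone does not permit a pole at $k_F=\pi/4$.

The number of spin components plays no role in the proof. With an odd number of electrons in each component, it applies equally to the $SU(N)$ Hubbard chain.

One dimension enters through Eq. (6). Second-neighbor hopping or a higher dimension introduces signs around short loops, and the fermionic and bosonic edges then need not coincide.

The result has three limits:

- The gap hypothesis cannot simply be dropped. Free electrons belong to the family (1) and have weight one at $k_F$ without any order. In metals we establish only the momentum statement of Sec. II, unless Eq. (15) happens to hold.
- Order at $2k$ is necessary for a pole. We do not claim that it is sufficient, and we obtain no threshold exponent.
- We do not prove uniformity for a particular model. For the Hubbard chain it is the standard prediction of the exact solution [4,6].

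## APPENDIX A: THE EDGE STATE AND THE BOSONIC CORRELATIONS

We first prove (i). An odd operator $B$ supported on $\ell$ consecutive sites anticommutes with the adjoints of its disjoint translates. Hence

$$\|B_k\Psi\|^2\le\|\{B_k^\dagger,B_k\}\|\le4\ell\,\|B\|^2.\tag{A1}$$

Let $\mathcal LB=[H,B]$, so that $(H-E_0)^nA_k\Psi=(\mathcal L^nA)_k\Psi$.

Each commutator enlarges the support by a bounded amount, and involves a number of terms proportional to the support. Thus $\mathcal L^nA$ is supported on at most $C(n+1)$ sites and has norm at most $C^{n+1}n!$.

Since $Z_A(k)>0$, there are a subsequence, momenta $k_L\to k$, and energy windows shrinking to the edge that carry weight at least $Z_A(k)/2$. Let $m_L$ be the spectral measure of $H-E_\nu$ in the vector $A_{k_L}\Psi$.

By the bounds above, we can pass to a further subsequence on which $E_\nu-E_0\to e$ and $m_L\to m$ weakly, with convergence of all moments. The measure $m$ has a finite exponential moment, and $z=m(\{0\})\ge Z_A(k)/2$.

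Choose $\varepsilon_L\to0$ so slowly that $m_L([0,\varepsilon_L])\to z$. Then $\|\varphi\|^2\to z$, and for every real polynomial $p$,

$$\|\varphi-p(H-E_\nu)A_{k_L}\Psi\|^2\to\int|\mathbf 1_{\{0\}}-p|^2\,dm.\tag{A2}$$

Polynomials are dense in $L^2(m)$. Indeed, if $g$ is orthogonal to all of them, the Fourier transform of $g\,dm$ is analytic near the real axis and has all derivatives zero at the origin.

The right side of Eq. (A2) can therefore be made arbitrarily small. Taking $B=p(\mathcal L-e)A$ and using Eq. (A1) proves (i).

We next prove (ii), by the filtering method of Hastings and Koma [16]. Only the two adjacent sectors need to be gapped.

By Eqs. (6) and (9), for large $L$ there are a fixed $\gamma>0$ and a bounded $\lambda_L$ such that

$$K=H^b-E_0+\lambda_L(\hat N_\uparrow-N_\uparrow)$$

annihilates $\Psi$ and satisfies $K\ge\gamma$ on both sectors $\nu=\pm1$.

Choose a smooth odd function equal to $1$ for $\omega\ge\gamma$. It can be written as $\int w(s)\sin(\omega s)\,ds$, where $w$ is odd and $s\,w(s)$ is a Schwartz function.

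Let $M^\dagger(s)=e^{iKs}M^\dagger e^{-iKs}$. When the supports are disjoint, $M^\dagger$ and $M'_x$ commute. The spectral decomposition of $K$ then gives

$$2\langle\Psi|M^\dagger M'_x|\Psi\rangle=i\int w(s)\,\langle\Psi|[M^\dagger(s),M'_x]|\Psi\rangle\,ds.\tag{A3}$$

For a bounded finite-range spin Hamiltonian, the Lieb–Robinson bound [16,17] states that

$$\|[M^\dagger(s),M'_x]\|\le Ce^{-|x|}\big(e^{v_0|s|}-1\big),$$

with $C$ and $v_0$ independent of $L$. The norm is also at most $2$.

Splitting the integral at $|s|=|x|/2v_0$ shows that it decays faster than any power of $|x|$. The correlation is nonnegative because $\Psi$, $M$, and $M'_x$ have nonnegative entries. This proves Eq. (15).

## APPENDIX B: LOCALITY OF THE GROUND-STATE RATIOS

Here we prove (iii). Write $\rho_G(\xi)=\Psi(G\xi)/\Psi(\xi)$. Since $G$ is injective, $\int\rho_G^2\,d\mu_L\le1$.

We begin with a single hop $g$. Let $\Lambda$ be an interval of $\ell$ sites. Write $\xi=(a,b)$, with $a$ inside $\Lambda$ and $b$ outside, and define the vectors $v_a=\Psi(a,\cdot)$.

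Let $\mu_\Lambda$ and $\mu_{\rm out}$ be the marginals of $\mu_L$. Let $p(a)$ be the probability that $\Lambda$ contains the same particle numbers as $a$. In the initial sector define

$$\tilde\Psi(a,b)=\big[\mu_\Lambda(a)\,\mu_{\rm out}(b)/p(a)\big]^{1/2}.\tag{B1}$$

This state is normalized and has the same two marginals as $\Psi$. Diagonal terms of $H$ lying entirely inside or entirely outside $\Lambda$ therefore keep their expectation values.

For an off-diagonal term inside $\Lambda$, each overlap $\langle v_a,v_{a'}\rangle$ is replaced by $\|v_a\|\|v_{a'}\|$. This cannot raise the energy, as in the Hoffmann-Ostenhof inequality [18]. The same holds outside.

Only a bounded number of terms meet both regions. The variational principle thus gives

$$\sum_{g\subset\Lambda}d_g\le C,\qquad d_g=\sum_a\big(\|v_a\|\,\|v_{ga}\|-\langle v_a,v_{ga}\rangle\big)\ge0,\tag{B2}$$

with $C$ independent of $\ell$ and $L$. The sum defining $d_g$ runs over the patterns to which $g$ applies.

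For each spin and direction, some bond of $\Lambda$ therefore has $d_g\le C/\ell$. By translation invariance we may position $\Lambda$ so that this is the bond of our chosen hop.

Put $r(a)=\|v_{ga}\|/\|v_a\|$ and $\hat v=v/\|v\|$. Two applications of the Cauchy–Schwarz inequality give

$$\int|\rho_g-r|\,d\mu_L\le\sum_a\|v_a\|\,\|v_{ga}\|\,\|\hat v_{ga}-\hat v_a\|\le\sqrt{2d_g}.\tag{B3}$$

The function $r$ depends only on sites within distance $\ell$ of the bond, and $\int r^2d\mu_L\le1$. Truncating it at height $K_0$ costs at most $1/K_0$ in $L^1$.

The truncated functions lie in a compact set. A diagonal subsequence therefore makes $\rho_g$ converge locally for every hop.

To compose hops, we must show that a hop cannot carry a likely set into an unlikely one. Apply Eq. (8) in the initial sector to $f=g\Psi-\lambda\Psi$. We have

$$q(f)=\langle\Psi|g^\dagger[H,g]|\Psi\rangle\le C.$$

Suppose that $g$ applies to $\xi$ and $\rho_g(\xi)\le1/2\lambda$. Then $f(g\xi)\ge\Psi(\xi)/2$ and $f(\xi)=-\lambda\Psi(\xi)$. Hence the set where $g$ applies and $\rho_g\le\delta$ has measure at most $C\delta$.

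Consequently, for every set $S$ and every $\delta>0$,

$$\mu_L\{\xi:\ g\xi\in S\}\le C\delta+\delta^{-2}\mu_L(S).\tag{B4}$$

A general $G$ is a product $g_m\cdots g_1$ of hops inside its interval, and

$$\rho_G(\xi)=\prod_{j=1}^m\rho_{g_j}(g_{j-1}\cdots g_1\xi).$$

By Eq. (B4), each factor is bounded in probability and is approximated in probability by local functions, uniformly for large $L$. The same then holds for the product. The bound $\int\rho_G^2d\mu_L\le1$ upgrades this to approximation in $L^1$, which proves (iii).

## TABLE

| Sector of Ref. [5] | Number | Hubbard chain gapped for | If $\Delta>0$ and $\mu$ is uniform |
|---|---|---|---|
| $SO(4)$ | 1 | $U\neq0$ | $Z_A(k)=0$ for all $k$ |
| $SU(2)\otimes U(1)$ | 2 | $U>0$ | $Z_A(k)=0$ for $k\neq0,\pi$ |
| $U(1)\otimes SU(2)$ | 2 | $U<0$ | $Z_A(k)=0$ for $k\neq0,\pi$ |
| $U(1)\otimes U(1)$ | 4 | no $U$ | $Z_A(k)=0$ for $k\neq0,\pi$ |

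TABLE I. The Corollary in the nine sectors. The third column quotes the Bethe-ansatz picture and is not used in the proof. The last row applies when further interactions open a one-electron gap.
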